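# The leaky Abelian sandpile: a shape theorem uniform in the leak, and the exact position of the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballu, Boutillier, Mkrtchyan and Raschel proved that the multilayer leaky sandpile with $N$ grains and a fixed leak has a limit shape $K$, and located its boundary up to a bounded error. We strengthen this in two ways.

First, we prove a shape theorem whose constants stay bounded as the leak tends to zero. It identifies the shape whenever $N/\operatorname{vol}K\to\infty$. For polynomially small leak on $\mathbb Z^2$ this closes the gap between the two circles of Alevy and Mkrtchyan. For rules with drift it gives a new limit shape, an ellipsoid with the source on its boundary.

Second, for fixed leak we replace the bounded error by $o(1)$, along every ray. The new constant term is determined by a one-dimensional travelling front. It is continuous in almost every direction, but can jump in rational directions.

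## 1. Introduction

### 1.1 The model

Fix $d\ge2$ and $p\ge1$. Put $\nu=(d-1)/2$ and $V=\mathbb Z^d\times\{1,\dots,p\}$. A *toppling rule* is a family of numbers $c_{ij}(z)\ge0$, with $z\in\mathbb Z^d$ and $1\le i,j\le p$. We assume:

* **(H1)** The directed graph on $V$ with an edge $(x,i)\to(x+z,j)$ whenever $c_{ij}(z)>0$ is strongly connected.
* **(H2)** $\sum_z c_{ij}(z)e^{\gamma|z|}<\infty$ for all $i,j$ and all $\gamma>0$.

These are the hypotheses of [BBMR], except that we do not assume aperiodicity.

A *leak vector* is $m\in[1,\infty)^p$ with $m\ne\mathbf 1=(1,\dots,1)$. Put $\theta_i=m_i\sum_{z,j}c_{ij}(z)$. A site $(x,i)$ holding more than $\theta_i$ may topple. It then loses $\theta_i$, and each site $(x+z,j)$ receives $c_{ij}(z)$.

We start with $N$ grains at $o=(0,i_0)$ and topple until no site can topple. The number of topplings at each site does not depend on their order [D]. Let
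$$A_N^j=\{x\in\mathbb Z^d:(x,j)\text{ topples}\}.$$

Put $\mu_{ij}=c_{ij}/\theta_i$ and $\Lambda(\zeta)_{ij}=\sum_z\mu_{ij}(z)e^{\zeta\cdot z}$. For $t\in\mathbb R^d$ let $\rho(t)=\rho_m(t)$ be the Perron eigenvalue of $\Lambda(t)$. Define
$$\mathcal T=\{\rho\le1\},\qquad h(x)=\max_{t\in\mathcal T}t\cdot x,\qquad K=K_m=\{h\le1\},\qquad \varepsilon=1-\rho(0).$$
Thus $K$ is the polar body of $\mathcal T$. If all $m_i$ are equal, then $\varepsilon=1-1/m_1$.

Write $\hat x=x/|x|$. For $\omega\in\mathbb S^{d-1}$ let $t(\omega)$ be the point of $\partial\mathcal T$ with outer normal $\omega$, called $\Gamma^{-1}(\omega)$ in [BBMR]. Then $h(x)=t(\hat x)\cdot x$. Finally put
$$v_0=\nabla\rho_{\mathbf 1}(0),\qquad \Sigma=\nabla^2\rho_{\mathbf 1}(0),\qquad L_N=\log N-\nu\log\log N .$$
The rule is *centred* if $v_0=0$.

### 1.2 Previous results

**Fixed leak.** The main theorem of Ballu, Boutillier, Mkrtchyan and Raschel [BBMR], with their expansion of the inner and outer radii, states that for fixed $m$ and large $N$
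$$(L_N-C_m)K\cap\mathbb Z^d\subset A_N^j\subset(L_N+C_m)K. \tag{1.1}$$
Alevy and Mkrtchyan [AM] had proved this for the nearest-neighbour model on $\mathbb Z^2$. Ballu [B] later proved a limit shape theorem on isoradial graphs. All three papers trap the boundary between two level sets of a Green function, and leave its position between them undetermined.

**Vanishing leak.** In [BBMR] and [B] the leak tends to zero only after $N\to\infty$. The authors of [BBMR] point out that their two level sets separate when the leak vanishes quickly with $N$, so that the method then gives no limit shape.

The best joint limit we know of is in [AM], for the nearest-neighbour model on $\mathbb Z^2$. If $\varepsilon\to0$ more slowly than every power of $N$, the shape is a disc. If $\varepsilon\asymp N^{\alpha-1}$ with $0<\alpha<1$, the boundary lies between two circles whose radii have ratio tending to $\alpha$.

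### 1.3 New results

**Theorem 1 (uniform shape theorem).** *Fix a toppling rule and $\bar m>1$. There are constants $C,M_0$, depending only on these data, with the following property. Let $m\in[1,\bar m]^p\setminus\{\mathbf 1\}$ and let $N$ satisfy*
$$M:=N/\operatorname{vol}K_m\ge M_0 .$$
*Put $L=\log M-\nu\log\log M$. Then for every $j$,*
$$(L-C)K_m\cap\mathbb Z^d\ \subset\ A_N^j\ \subset\ (L+C)K_m+C(-K_m).$$
*If the rule is centred, the Minkowski sum on the right can be replaced by $(L+C)K_m$.*

For fixed $m$ this gives (1.1). The new point is that $C$ and $M_0$ do not depend on $m$.

**Corollary 2 (vanishing leak).** *Let all $m_i$ equal $1/(1-\varepsilon)$, where $\varepsilon=\varepsilon_N\to0$. Limits below are in the Hausdorff distance.*

*(a) If $v_0=0$ and $N\varepsilon^{d/2}\to\infty$, then*
$$\frac{\sqrt\varepsilon}{\log(N\varepsilon^{d/2})}\,A_N^j\ \longrightarrow\ \{x:2x^\top\Sigma^{-1}x\le1\}.$$

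*(b) Let $v_0\ne0$. Write points as $Tv_0+Y$ with $Y^\top\Sigma^{-1}v_0=0$, and set $D_\varepsilon(Tv_0+Y)=\varepsilon Tv_0+\sqrt\varepsilon\,Y$. If $N\varepsilon^{(d+1)/2}\to\infty$, then*
$$\frac{D_\varepsilon A_N^j}{\log(N\varepsilon^{(d+1)/2})}\ \longrightarrow\ \mathcal E:=\{Tv_0+Y:\ Y^\top\Sigma^{-1}Y\le2T(1-T)\}.$$

*(c) Let $v_0\neq0$, and let $N\varepsilon^{(d+1)/2}$ stay between two positive constants. Then the sets $D_\varepsilon A_N^j$ are uniformly bounded, and no subsequential limit is contained in a dilate $\ell\mathcal E$, $\ell>0$.*

For the nearest-neighbour model on $\mathbb Z^2$, part (a) gives a disc of radius $\log(N\varepsilon)/(2\sqrt\varepsilon)$ as soon as $N\varepsilon\to\infty$. This covers every exponent $\alpha\in(0,1)$ left open in [AM].

Part (c) shows that for rules with drift the condition $M\to\infty$ cannot be replaced by "$M$ is large", and that the summand $C(-K_m)$ in Theorem 1 is needed.

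For centred rules we do not prove that $M\to\infty$ is necessary. Some condition is needed, however. For extremely small leak the model on $\mathbb Z^2$ is the ordinary sandpile on background $-1$ [AM], whose limit shapes are not discs by a theorem of Kalinin [K].

Our second theorem removes the constant $C_m$ from (1.1). Let
$$\mathcal S_j=\{z:c_{ij}(z)>0\text{ for some }i\},\qquad \mathcal B_j=\Big\{t:\sup_{z\in\mathcal S_j}t\cdot z<\infty\Big\}.$$
Each $\mathcal B_j$ is a convex cone. Call $\omega$ *generic* if the coordinates of $t(\omega)$ are linearly independent over $\mathbb Q$ and $t(\omega)\notin\bigcup_j\partial\mathcal B_j$. For rules of finite range the second condition is vacuous.

The excluded values of $t$ form a cone of Lebesgue measure zero, and $\omega\mapsto t(\omega)$ is a diffeomorphism onto $\partial\mathcal T$ (Section 2). So almost every direction is generic.

**Theorem 3 (exact position of the boundary).** *Fix $m$. For each layer $j$ and each $k\ge1$ there is a bounded, lower semicontinuous function $\beta_{j,k}$ on $\mathbb S^{d-1}$, defined in (5.3), with the following property. Let $N\to\infty$ along any sequence, and let $x_N\in\mathbb Z^d$ satisfy*
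$$\hat x_N\to\omega,\qquad h(x_N)-L_N\to y\in\mathbb R. \tag{1.2}$$

*(a) If $y<\beta_{j,k}(\omega)$, then for large $N$ the site $(x_N,j)$ topples at least $k$ times.*

*(b) Suppose that $\omega$ is generic, or that $\operatorname{dist}(x_N,\mathbb R\omega)=o(\sqrt{\log N})$. If $y>\beta_{j,k}(\omega)$, then for large $N$ the site $(x_N,j)$ topples fewer than $k$ times.*

*Moreover, $\beta_{j,k}$ is continuous at every generic direction.*

So along every ray $\mathbb R_+\omega$, the boundary of $A_N^j$ is at
$$h(x)=\log N-\tfrac{d-1}2\log\log N+\beta_{j,1}(\omega)+o(1).$$

From (1.1) one gets the number of toppled sites up to $O(L_N^{d-1})$. Theorem 3 gives the next term.

**Corollary 4.** *For fixed $m$, with $d\omega$ the surface measure,*
$$\#A_N^j=\operatorname{vol}(K)\,L_N^d+L_N^{d-1}\int_{\mathbb S^{d-1}}\frac{\beta_{j,1}(\omega)}{h(\omega)^d}\,d\omega+o(L_N^{d-1}).$$

The hypothesis in Theorem 3(b) cannot be dropped, even in the basic example.

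**Proposition 5.** *Consider the nearest-neighbour model on $\mathbb Z^2$, with $p=1$ and $c(\pm e_1)=c(\pm e_2)=1$. Let $\theta=4m\ge5$ be an integer, and define $\tau>0$ by $2\cosh\tau=\theta-2$. Then $\beta=\beta_{1,1}$ satisfies*
$$\beta(e_1)=\log\left(\frac{\theta-4}{\theta}\,(1+e^{-\tau})\sqrt{\frac{\tau}{8\pi\sinh\tau}}\right),\qquad \liminf_{\omega\to e_1,\ \omega\ne e_1}\beta(\omega)\ge\beta(e_1)+\log\frac{\theta}{\theta-1}.$$
*Consequently there are toppled sites satisfying (1.2) with $\omega=e_1$ and some $y>\beta(e_1)$.*

**Methods and credit.** The comparison (3.1) of the odometer with the Green function is from [AM, BBMR]. The outer bound in Theorem 1 also uses the fact that sand stays behind near every toppled site. For the ordinary sandpile this observation is due to Le Borgne and Rossin [LR], and Levine and Peres [LP] combined it with a quadratic barrier. We use a directed version and an exponential barrier.

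Section 2 uses the classical tilting method of Ney and Spitzer [NS]. Uniform Green function estimates for single-layer walks with lattice symmetries are in [MS, LS]. We need layers and drift, so we include proofs. The parabolic scaling in Corollary 2(b) appears, for models without leak, in work of Lucas [L].

## 2. The killed random walk

In Sections 2 and 3, the positive constants $c,C$ and those implied by $\asymp$ depend only on the toppling rule and on $\bar m$.

By (H1) the matrix $\Lambda(t)$ is irreducible. Let $\psi_t$ and $\varphi_t$ be its positive left and right Perron eigenvectors, with $\sum_j\psi_t(j)=1$ and $\psi_t\cdot\varphi_t=1$. These vectors and $\rho$ are analytic in $(m,t)$. So for $m$ in the compact set $[1,\bar m]^p$ and $t$ in a fixed ball, they are bounded above and below and have bounded derivatives. Summing the entries of $\psi_0\Lambda(0)=\rho(0)\psi_0$ gives
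$$\varepsilon=\sum_i\psi_0(i)(1-1/m_i)\asymp|m-\mathbf 1|. \tag{2.1}$$

Let $P((x,i),(y,j))=\mu_{ij}(y-x)$ and $G(x,j)=\sum_{n\ge0}P^n(o,(x,j))$. To avoid periodicity we use the lazy walk:
$$\tilde P=\tfrac12(I+P),\qquad \tilde\Lambda=\tfrac12(I+\Lambda),\qquad \lambda=\log\tfrac{1+\rho}2,\qquad p_n(x,j)=\tilde P^n(o,(x,j)).$$
Then $G=\frac12\sum_np_n$. For $t\in\partial\mathcal T$ write $v=\nabla\lambda(t)=\frac12\nabla\rho(t)$ and $H=\nabla^2\lambda(t)$. Let $\gamma_H$ be the centred Gaussian density with covariance $H$.

**Lemma 6.** *The sets $\mathcal T$ are uniformly bounded. On any fixed ball, $\nabla^2\lambda$ and $\nabla^2\rho$ lie between $cI$ and $CI$. For $t\in\partial\mathcal T$ and $n\ge1$,*
$$p_n(x,j)e^{t\cdot x}\le Cn^{-d/2}e^{-|x-nv|/\sqrt n}, \tag{2.2}$$
$$n^{d/2}p_n(x,j)e^{t\cdot x}=\varphi_t(i_0)\psi_t(j)\,\gamma_H\Big(\frac{x-nv}{\sqrt n}\Big)+o(1), \tag{2.3}$$
*where the error tends to $0$ as $n\to\infty$, uniformly in $m,t,x$.*

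*Proof.* By (H1) and laziness there is $n_*$ such that $\tilde P^{n_*}((0,i),(z,j))\ge c$ for all $i,j$ and all $z\in\{0,\pm e_1,\dots,\pm e_d\}$. Hence $e^{n_*\lambda(t)}\ge ce^{|t|_\infty}$, which bounds $\mathcal T$.

Let $t$ lie in a fixed ball and $\xi\in[-\pi,\pi]^d$. Each entry of $\tilde\Lambda(t+\mathrm i\xi)^{n_*}$ has the form $\sum_za_ze^{\mathrm i\xi\cdot z}$, where $a_z\geq0$, $\sum a_z\le C$, and $a_0,a_{e_1},\dots,a_{e_d}\ge c$. Its modulus is therefore at most $(1-c|\xi|^2)\sum a_z$. Since $\|\tilde\Lambda(t)^n\|\le Ce^{n\lambda(t)}$, it follows that
$$\|\tilde\Lambda(t+\mathrm i\xi)^n\|\le Ce^{n\lambda(t)-cn|\xi|^2}. \tag{2.4}$$
In particular $\operatorname{Re}\lambda(t+\mathrm i\xi)\le\lambda(t)-c|\xi|^2$ for small $\xi$, so $\nabla^2\lambda\ge cI$. The same then holds for $\nabla^2\rho=2e^\lambda(\nabla^2\lambda+\nabla\lambda\nabla\lambda^\top)$.

Fourier inversion gives
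$$p_n(x,j)e^{t\cdot x}=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-\mathrm i\xi\cdot x}\big(\tilde\Lambda(t+\mathrm i\xi)^n\big)_{i_0j}\,d\xi\le Cn^{-d/2}e^{n\lambda(t)}. \tag{2.5}$$
Now let $t\in\partial\mathcal T$. Apply (2.5) at $t+\mathbf e/\sqrt n$, where $\mathbf e$ is a unit vector in the direction of $x-nv$. Since $n\lambda(t+\mathbf e/\sqrt n)\le\sqrt n\,v\cdot\mathbf e+C$, this gives (2.2).

For (2.3), substitute $\xi=\eta/\sqrt n$ in (2.5). The matrices $\tilde\Lambda(t)$ are primitive with Perron eigenvalue $1$, and by compactness they have a uniform spectral gap. So, uniformly for bounded $\eta$,
$$e^{-\mathrm i\sqrt n\,\eta\cdot v}\big(\tilde\Lambda(t+\mathrm i\eta/\sqrt n)^n\big)_{i_0j}\to\varphi_t(i_0)\psi_t(j)e^{-\eta^\top H\eta/2}.$$
By (2.4) the integrand is dominated by $Ce^{-c|\eta|^2}$. This proves (2.3). ∎

Thus $\mathcal T$ is a convex body with $0$ in its interior, and its boundary is smooth and positively curved. The same holds for its polar $K$. The map $\omega\mapsto t(\omega)$ is a diffeomorphism, $h$ is smooth away from $0$, and $\nabla h(x)=t(\hat x)$.

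Put
$$r=(\varepsilon+|\nabla\rho(0)|^2)^{1/2},\qquad \kappa=\varepsilon+|t|^2\quad(t\in\partial\mathcal T).$$
Both are at most $C$.

**Lemma 7.**

*(a) $\operatorname{vol}K\asymp r\varepsilon^{-\nu-1}$, and $|x|\le Crh(x)/\varepsilon$ for all $x$.*

*(b) For $t\in\partial\mathcal T$ we have $|v|\asymp r$, $\ 0<t\cdot v\le C\kappa$, and $\max_{x\in-K}t\cdot x\ge c|t|^2/\varepsilon$.*

*(c) If the rule is centred, then $-K\subset CK$.*

*Proof.* (a) By Taylor's formula, $\mathcal T$ lies between two sets of the form $\{t:\nabla\rho(0)\cdot t+\alpha|t|^2\le\varepsilon\}$ with $\alpha\asymp1$. Such a set is a ball, whose centre $t_0$ and radius $R$ satisfy $R\asymp r$ and $R^2-|t_0|^2=\varepsilon/\alpha$. Its polar $\{x:t_0\cdot x+R|x|\le1\}$ is an ellipsoid containing $0$. One semi-axis is $R/(R^2-|t_0|^2)\asymp r/\varepsilon$, and the other $d-1$ equal $(R^2-|t_0|^2)^{-1/2}\asymp\varepsilon^{-1/2}$. Both claims follow.

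(b) On $\mathcal T$, both $|\nabla\rho|^2$ and $\rho-\min\rho$ are comparable to the squared distance to the minimiser of $\rho$. Hence
$$|v|^2\asymp1-\min\rho=\varepsilon+(\rho(0)-\min\rho)\asymp r^2.$$
Taylor's formula at $t$ gives $\varepsilon\le t\cdot\nabla\rho(t)\le\varepsilon+C|t|^2$.

Choose $\alpha>0$ with $-\alpha t\in\partial\mathcal T$, so that $\max_{x\in-K}t\cdot x=1/\alpha$. The function $s\mapsto\rho(st)-1$ vanishes at $-\alpha$ and at $1$, and has second derivative at least $c|t|^2$ between them. Its value at $0$ is $-\varepsilon$, so $\varepsilon\ge c\alpha|t|^2$.

(c) By (2.1), $|\nabla\rho_m(0)|\le C\varepsilon$. By the description of $\mathcal T$ in (a), it lies between two balls centred at $0$ with radii $\asymp\sqrt\varepsilon$. Take polars. ∎

**Lemma 8.**

*(a) For all $(x,j)$, $\ \varepsilon\,G(x,j)\ge c\,(\operatorname{vol}K)^{-1}(1+h(x))^{-\nu}e^{-h(x)}$.*

*(b) If $t\in\partial\mathcal T$ and $t\cdot x\ge1$, then $G(x,j)\le Cr^{-1}\kappa^\nu(t\cdot x)^{-\nu}e^{-t\cdot x}$.*

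*(c) For fixed $m$, as $|x|\to\infty$,*
$$G(x,j)=(1+o(1))\,a(\hat x)\,\psi_{t(\hat x)}(j)\,h(x)^{-\nu}e^{-h(x)}.$$
*Here $a$ is the positive continuous function given, with $t=t(\omega)$, by*
$$a(\omega)=\tfrac12\varphi_t(i_0)\,(t\cdot v)^\nu\int_{\mathbb R}\gamma_H(sv)\,ds. \tag{2.6}$$

Part (c) is the known Ney–Spitzer type asymptotic formula used in [BBMR].

*Proof.* (a) Take $t=t(\hat x)$, or any $t\in\partial\mathcal T$ if $x=0$. Then $x=n_0v$ with $n_0=|x|/|v|$. Put $T=n_0+r^{-2}$. We claim that
$$G(x,j)e^{h(x)}\ge cr^{-1}T^{-\nu}. \tag{2.7}$$
Consider the integers $n$ with $\sqrt T/r\le n-n_0\le2\sqrt T/r$. Since $r^{-2}\le\sqrt T/r\le T$, they satisfy $T\le n\le3T$ and $|x-nv|\le C\sqrt n$.

If $T$ exceeds a large constant, there are at least $\sqrt T/(2r)$ such $n$, and (2.3) gives $p_n(x,j)e^{h(x)}\ge cT^{-d/2}$ for each. This proves (2.7) in that case. If $T$ is below that constant, then $r\asymp T\asymp1$ and $|x|\le C$, and (2.7) follows from (H1).

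By Lemma 7, $T\le C(1+h(x))/\varepsilon$ and $r^{-1}\varepsilon^{\nu+1}\asymp1/\operatorname{vol}K$. This gives (a).

(b) By Lemma 7(b) we can choose $n_1=c\,(t\cdot x)/\kappa$ with $n_1\,t\cdot v\le\frac12t\cdot x$. For $n\le n_1$, using $t\cdot x\geq1$,
$$|x-nv|\ge\frac{t\cdot x}{2|t|}\ge c\sqrt{n_1}.$$
For $T\ge1$ we also have $\sum_{n\in\mathbb Z}e^{-|x-nv|/(3\sqrt T)}\le C\sqrt T/r$. So (2.2) gives
$$\sum_{T\le n<2T}p_n(x,j)e^{t\cdot x}\le Cr^{-1}T^{-\nu},$$
with an additional factor $e^{-c\sqrt{n_1/T}}$ on the right when $2T\le n_1$. The term $n=0$ vanishes because $x\ne0$. Summing over $T=1,2,4,\dots$ gives $Cr^{-1}n_1^{-\nu}$, since $\nu>0$.

(c) Take $t$ and $n_0$ as in (a), so that $n_0=h(x)/(t\cdot v)$. Consider $n_0^\nu\sum_np_n(x,j)e^{t\cdot x}$. By (2.3), the terms with $|n-n_0|\le R\sqrt{n_0}$ form a Riemann sum equal to
$$\varphi_t(i_0)\psi_t(j)\int_{-R}^R\gamma_H(sv)\,ds+o(1).$$
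By (2.2), the other terms contribute at most $C_me^{-c_mR}+o(1)$. Both estimates are uniform in $\hat x$. Let $R\to\infty$. ∎

## 3. Proof of Theorem 1

### 3.1 The odometer and the inner bound

Define $Qg(x,j)=\sum_{z,i}g(x-z,i)\mu_{ij}(z)$. For each $t\in\mathbb R^d$, the function $\psi_t(j)e^{-t\cdot x}$ is an eigenfunction of $Q$ with eigenvalue $\rho(t)$. Put
$$U=NG=\sum_{n\ge0}Q^n(N\delta_o),\qquad b=\sum_{n\ge0}Q^n\theta .$$
Here $\theta$ and $b$ are functions of the layer only, and $b=\theta+Qb$. Since $\|\Lambda(0)^n\|\le C(1-\varepsilon)^n$, we have $b\le C/\varepsilon$ and $\|U\|_1\le CN/\varepsilon$.

The *odometer* of a legal toppling sequence assigns to $(x,j)$ the number of its topplings multiplied by $\theta_j$. If the odometer is $u'$, the resulting configuration is $N\delta_o+Qu'-u'\ge0$. Iterating this inequality gives $u'\le U$. Hence every legal sequence is finite.

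Let $u$ be the final odometer, and $f=N\delta_o+Qu-u$ the final configuration. Then $0\le f\le\theta$ and $u=U-\sum_nQ^nf$, so
$$U-b\le u\le U. \tag{3.1}$$

Take $M_0$ so large that $\log M\ge L\ge\frac12\log M\ge2$. Suppose $h(x)\le L-C_0$ with $C_0\ge1$. By Lemma 8(a),
$$\varepsilon U(x,j)\ge cM(\log M)^{-\nu}e^{-h(x)}\ge ce^{C_0}.$$
If $C_0$ is a large constant, this exceeds $\varepsilon b$, and so $u(x,j)>0$. This is the inner bound.

### 3.2 Sand stays behind

**Lemma 9.** *There are constants $q\in\mathbb N$ and $c_0>0$ such that at every site $w\in V$ that topples,*
$$(Q^qu-u)(w)\ge c_0-N\sum_{l<q}P^l(o,w).$$

*Proof.* For each layer $i$ fix a closed directed path of positive length through $(0,i)$. Let $q$ be the largest of their lengths. Translate the appropriate path to get $w=w_0\to w_1\to\dots\to w_n=w$, with $n\le q$.

In a stabilising sequence, let $w_l$, with $0\le l<n$, be the last site of this path to topple. That toppling sends at least $c$ to $w_{l+1}$, which does not topple afterwards. So $f(w_{l+1})\ge c$, and
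$$Q^{n-l-1}f(w)\ge f(w_{l+1})\,P^{n-l-1}(w_{l+1},w)\ge c_0 .$$
The lemma follows from $f\ge0$ and the identity $Q^qu-u=\sum_{l<q}Q^l(f-N\delta_o)$. ∎

### 3.3 The outer bound

**Proposition 10.** *Let $t\in\partial\mathcal T$ and $\ell_0=L+(\nu+1)\log(\kappa/\varepsilon)$. Every toppled site $(x,j)$ satisfies $t\cdot x\le\ell_0+C$.*

*Proof.* Suppose that $(x_0,j_0)$ topples and that $\ell:=t\cdot x_0\ge\ell_0+C_*$. We derive a contradiction when $C_*$ is a sufficiently large constant. No other constant below depends on $C_*$. Write $s=s(x)=\ell-t\cdot x$.

*Step 1: a barrier.* For $n=0,1,2$ put $E_n(x,j)=\psi_{nt}(j)e^{ns}$, so that $QE_n=\rho(nt)E_n$. Define
$$W=\kappa^{-1}(E_2-2E_1+E_0)+C_1E_0 .$$
For suitable constants $C_1,C_2,s_1$:

1. $W\ge0$ everywhere;
2. $W\le C_2$ where $s=0$;
3. $W\ge\kappa^{-1}e^s$ where $s\ge s_1$;
4. $Q^qW-W\le C_2$ where $s\le s_1$.

For property 1, minimise the quadratic in $e^s$ to get $E_2-2E_1+E_0\ge\psi_0-\psi_t^2/\psi_{2t}$. The right side vanishes together with its gradient at $t=0$, so it is at least $-C|t|^2\ge-C\kappa$.

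Property 2 holds because $\psi_{2t}-2\psi_t+\psi_0=O(|t|^2)$. For property 3, choose $s_1$ with $\psi_{2t}e^{s_1}-2\psi_t\ge1$.

For property 4, use $\rho(t)=1$ and $\rho(0)<1$ to get
$$Q^qW-W\le\kappa^{-1}(\rho(2t)^q-1)E_2 .$$
Now $\rho(2t)=2\rho(t)-\rho(0)+O(|t|^2)\le1+C\kappa$, and $E_2\le e^{2s_1}$ where $s\le s_1$.

Fix a constant $\eta>0$ such that $\eta C_2$ is smaller than $c_0/2$ and smaller than every $\theta_j$.

*Step 2: comparison where $s\ge s_1$.* Let $\bar u=u\,\mathbf 1\{t\cdot x\ge\ell/2\}$. We have $\ell/2\ge\frac14\log M\ge1$, and $N\le CMr\varepsilon^{-\nu-1}$ by Lemma 7(a). So (3.1) and Lemma 8(b) give
$$\bar u\le CM(\log M)^{-\nu}\varepsilon^{-\nu-1}\kappa^{\nu}e^{-t\cdot x}=C\kappa^{-1}e^{\ell_0-t\cdot x}\le Ce^{-C_*}\kappa^{-1}e^s .$$
For large $C_*$, property 3 shows that $\bar u\le\eta W$ wherever $s\ge s_1$.

*Step 3: long jumps are negligible.* Let $w$ be a toppled site with $s<s_1$. For large $C_*$ we have $\ell-s_1\ge3\ell/4$, so $\bar u(w)=u(w)$. By Lemma 9,
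$$(Q^q\bar u-\bar u)(w)\ge c_0-J,\qquad J:=N\sum_{l<q}P^l(o,w)+Q^q(u-\bar u)(w).$$
The origin and the support of $u-\bar u$ are at distance at least $\ell/(4|t|)\ge\ell/(4\sqrt\kappa)$ from $w$. By (H2) and $\|u\|_1\le CN/\varepsilon$, for every $\gamma>0$,
$$J\le C_\gamma\,(N/\varepsilon)\,e^{-\gamma\ell/\sqrt\kappa}.$$
On the other hand,
$$\log(N/\varepsilon)\le C+\log M+(\nu+2)\log(\kappa/\varepsilon)+(\nu+2)\log(1/\kappa)\le C_3\,\ell/\sqrt\kappa .$$
Here we used $\log M\le2\ell$, $\log(\kappa/\varepsilon)\le\ell$, $\log(1/\kappa)\le2/\sqrt\kappa$, $\ell\ge1$ and $\kappa\le C$. Taking $\gamma=C_3+1$ gives $J\le Ce^{-c\ell}\le c_0/2$ for large $C_*$. Thus
$$(Q^q\bar u-\bar u)(w)\ge c_0/2. \tag{3.2}$$

*Step 4: the maximum principle.* By property 2, $\bar u-\eta W>0$ at $(x_0,j_0)$. Since $\bar u$ has finite support and $W\ge0$, the function $(\bar u-\eta W)/E_0$ attains a positive maximum $Z$ at some site $w$. This site topples, and it has $s<s_1$ by Step 2. Now
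$$Q^q(\bar u-\eta W)(w)\le Z\rho(0)^qE_0(w)\le(\bar u-\eta W)(w).$$
By property 4, $(Q^q\bar u-\bar u)(w)\le\eta C_2<c_0/2$. This contradicts (3.2). ∎

*End of the proof of Theorem 1.* Let $x\in A_N^j$ and $t\in\partial\mathcal T$. We have $\log(\kappa/\varepsilon)\le|t|^2/\varepsilon$ and $\max_{y\in K}t\cdot y=1$. Proposition 10 and Lemma 7(b) therefore give
$$t\cdot x\le(L+C)\max_{y\in K}t\cdot y+C\max_{y\in-K}t\cdot y .$$
The right side is the support function of $(L+C)K+C(-K)$, and $t$ ranges over all directions. So $x$ belongs to this set. In the centred case apply Lemma 7(c). Finally, enlarge $M_0$ so that $L\ge C$. ∎

The same proof works if a site topples when it holds *at least* $\theta_i$.

## 4. Proof of Corollary 2

The matrix $\Sigma$ is positive definite, since the Hessian bound in Lemma 6 holds also at $m=\mathbf 1$. In case (a) put $D_\varepsilon=\sqrt\varepsilon\,I$. Since $\rho_m=(1-\varepsilon)\rho_{\mathbf 1}$, the polar of $D_\varepsilon K$ is $\{F_\varepsilon\le1\}$, where
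$$F_\varepsilon(\xi)=\frac{1-\varepsilon}{\varepsilon}\big(\rho_{\mathbf 1}(D_\varepsilon^\top\xi)-1\big).$$

By Taylor's formula, $F_\varepsilon$ converges pointwise to a function $F$. In case (a), $F(\xi)=\frac12\xi^\top\Sigma\xi$. In case (b), $F(\xi)=v_0\cdot\xi+\frac12\xi'^\top\Sigma\xi'$, where $\xi'$ is defined by $\xi'\cdot(Tv_0+Y)=\xi\cdot Y$.

All these functions are convex and vanish at $0$. So the gauges of $\{F_\varepsilon\le1\}$ converge pointwise to the gauge of $\{F\le1\}$. These gauges are the support functions of the polar sets. Hence $D_\varepsilon K$ converges to the polar of $\{F\le1\}$.

In case (a) this polar is $\{2x^\top\Sigma^{-1}x\le1\}$. In case (b), for $T>0$,
$$\sup_{F(\xi)\le1}\xi\cdot(Tv_0+Y)=T+\sup_{\xi'\perp v_0}\Big(\xi'\cdot Y-\frac T2\xi'^\top\Sigma\xi'\Big)=T+\frac{Y^\top\Sigma^{-1}Y}{2T}.$$
For $T\le0$ the supremum is infinite, except at the origin. So the polar is $\mathcal E$.

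It follows that $\operatorname{vol}K\asymp1/\det D_\varepsilon$. Thus $M\asymp N\varepsilon^{d/2}$ in (a) and $M\asymp N\varepsilon^{(d+1)/2}$ in (b). The mesh of $D_\varepsilon\mathbb Z^d$ tends to $0$, so (a) and (b) follow from Theorem 1.

For (c), note that a legal toppling sequence stays legal when $N$ increases or $m$ decreases. So $A_N^j$ increases with $N$ and decreases with $m$. Multiplying $N$ by a large constant and applying Theorem 1 gives boundedness.

Next fix a large number $k$ and apply the inner bound with leak $k\varepsilon$. We have $D_{k\varepsilon}=D_kD_\varepsilon$, and the corresponding $M$ is at least $ck^{(d+1)/2}$. So every subsequential limit of $D_\varepsilon A_N^j$ contains
$$\ell_kD_k^{-1}\mathcal E=\{Y^\top\Sigma^{-1}Y\le2T(\ell_k-kT)\},$$
where $\ell_k\to\infty$ as $k\to\infty$. If $\ell_k>\ell$, the boundary points of this set with small $T>0$ lie outside $\ell\mathcal E=\{Y^\top\Sigma^{-1}Y\le2T(\ell-T)\}$. ∎

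## 5. Proof of Theorem 3

From now on $m$ is fixed, and constants may depend on it.

### 5.1 The travelling front

For $y\ge0$ let $[y]_j$ be the least $w\in\{0,\theta_j,2\theta_j,\dots\}$ with $y-w\le\theta_j$. This function of $y$ is nondecreasing and left-continuous, and $y-\theta_j\le[y]_j\le y$. We apply it to functions layer by layer and omit the index. Stability of the final configuration gives $u\ge[Qu]$.

Fix $t\in\partial\mathcal T$. For functions on $\mathbb R\times\{1,\dots,p\}$ define
$$Q_tg(s,j)=\sum_{z,i}g(s+t\cdot z,i)\,\mu_{ij}(z),\qquad E(s,j)=\psi_t(j)e^s .$$
Then $Q_tE=E$. Set
$$g_0=(E-b)_+,\qquad g_{n+1}=[Q_tg_n].$$
We have $g_1\ge Q_t(E-b)-\theta=E-b$, so $g_1\ge g_0$. By induction $g_n\le g_{n+1}\le E$. By monotone convergence and left-continuity, the *front* $\Phi_t=\lim g_n$ satisfies
$$\Phi_t=[Q_t\Phi_t],\qquad (E-b)_+\le\Phi_t\le E. \tag{5.1}$$

By induction each $g_n$ is nondecreasing in $s$ and jointly lower semicontinuous in $(t,s)$. So the same holds for $\Phi_t$. Hence for $k\ge1$ there are numbers $\sigma_{j,k}(t)$ such that
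$$\Phi_t(s,j)\ge k\theta_j\iff s>\sigma_{j,k}(t).$$
Each $\sigma_{j,k}$ is upper semicontinuous in $t$, and bounded by (5.1). At $s=\sigma_{j,k}(t)$ we have $\Phi_t(s,j)\le(k-1)\theta_j$, so
$$Q_t\Phi_t(\sigma_{j,k}(t),j)\le k\theta_j. \tag{5.2}$$

With $a$ as in (2.6), define
$$\beta_{j,k}(\omega)=\log a(\omega)-\sigma_{j,k}(t(\omega)). \tag{5.3}$$
This function is bounded and lower semicontinuous.

### 5.2 Proof of (a)

Assume (1.2), and put $t=t(\omega)$ and $s=\log a(\omega)-y$. By Lemma 8(c) and $\nabla h(\omega)=t$, for each fixed $(z,i)$,
$$U(x_N+z,i)\to E(s-t\cdot z,i).$$

Let $\underline u(z,i)=\liminf_Nu(x_N+z,i)$. By (3.1), $\underline u(z,i)\ge g_0(s-t\cdot z,i)$. By Fatou's lemma and lower semicontinuity of $[\,\cdot\,]$, we have $\underline u\ge[Q\underline u]$. Induction gives $\underline u(z,i)\ge g_n(s-t\cdot z,i)$ for all $n$. Hence $\underline u(0,j)\ge\Phi_t(s,j)$.

If $y<\beta_{j,k}(\omega)$, then $s>\sigma_{j,k}(t)$, so $\underline u(0,j)\ge k\theta_j$. Since $u(x_N,j)$ is a multiple of $\theta_j$, this proves (a). ∎

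### 5.3 Proof of (b)

Keep $t$ and $s$ as above, and write $\sigma_{i,l}=\sigma_{i,l}(t)$. Call the indices in the statement $j_0,k_0$. The assumption is $s<\sigma_{j_0,k_0}$. Fix $\delta>0$ with $s+3\delta<\sigma_{j_0,k_0}$.

We treat the two hypotheses together.

* In the *ray case*, where $\operatorname{dist}(x_N,\mathbb R\omega)=o(\sqrt{\log N})$, put $t_N=t$.
* Otherwise we are in the *generic case*, and we put $t_N=t(\hat x_N)$.

In both cases $t_N\in\partial\mathcal T$, $t_N\to t$ and $h(x_N)-t_N\cdot x_N\to0$. In the ray case the last claim holds because the difference is $O(\operatorname{dist}(x_N,\mathbb R\omega)^2/|x_N|)$ and $|x_N|\asymp\log N$. Define
$$S_N(x)=s+3\delta-t_N\cdot(x-x_N).$$

**Step 1: a bound on a whole half-space.** *For every $R$ and all large $N$,*
$$U(x,i)\le e^{-2\delta}E(S_N(x),i)\quad\text{whenever }S_N(x)\le R. \tag{5.4}$$

Suppose not. Then there are violating sites $(x_N',i)$ along a subsequence, and we may assume $\hat x'_N\to\omega'$. We have
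$$h(x_N')\ge t_N\cdot x_N'\ge h(x_N)-O(1).$$
Put $\Delta_N=h(x_N')-t_N\cdot x_N'\ge0$. Since $Nh(x_N)^{-\nu}e^{-t_N\cdot x_N}\to e^s/a(\omega)$, Lemma 8(c) gives
$$\frac{U(x_N',i)}{E(S_N(x_N'),i)}\le(1+o(1))\,e^{-3\delta}\,\frac{a(\omega')\psi_{t(\omega')}(i)}{a(\omega)\psi_t(i)}\,e^{-\Delta_N}.$$
If $\omega'=\omega$, the right side is eventually below $e^{-2\delta}$. If $\omega'\ne\omega$, then $h(\omega')>t\cdot\omega'$, so $\Delta_N\to\infty$ and the right side tends to $0$. Both cases are contradictions.

**Step 2: tilting the front.** Choose $k_1\ge k_0$ with $(e^\delta-1)k_1\theta_i\ge b(i)$ for all $i$. We construct numbers $\sigma^N_{i,l}\to\sigma_{i,l}$, for $l\le k_1$, with the following property. For each fixed $z\in\mathbb Z^d$, all $i,j$, all $k,l\le k_1$, and all large $N$,
$$\sigma^N_{i,l}<\sigma^N_{j,k}+t_N\cdot z\ \Longrightarrow\ \sigma_{i,l}<\sigma_{j,k}+t\cdot z. \tag{5.5}$$

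In the ray case take $\sigma^N=\sigma$. Then (5.5) holds for all $z$ and all $N$.

In the generic case the coordinates of $t$ are independent over $\mathbb Q$. So on the $\mathbb Q$-span of these coordinates and of the $\sigma_{i,l}$ with $l\le k_1$, there is a $\mathbb Q$-linear map $\pi$ into $\mathbb Q^d$ with $\pi(t\cdot z)=z$ for all $z\in\mathbb Z^d$. Put
$$\sigma^N_{i,l}=\sigma_{i,l}+(t_N-t)\cdot\pi(\sigma_{i,l}).$$
With $D=\sigma_{j,k}+t\cdot z-\sigma_{i,l}$, the hypothesis of (5.5) reads $D+(t_N-t)\cdot\pi(D)>0$. This is false if $D=0$, and false for large $N$ if $D<0$. This proves (5.5).

**Step 3: the first premature toppling.** For each $N$ fix a legal stabilising sequence. Call the $k$-th toppling of $(x,j)$ *premature* if $k\le k_1$ and $S_N(x)\le\sigma^N_{j,k}$. For large $N$, a $k_0$-th toppling of $(x_N,j_0)$ would be premature. So it suffices to show that for large $N$ there are no premature topplings.

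Suppose there are some for infinitely many $N$. Let the first one be the $k$-th toppling of $(w_N,j)$, and pass to a subsequence on which $j$ and $k$ are constant. Let $u'$ be the odometer just before this toppling.

Since $S_N(0)\to+\infty$, we have $w_N\ne0$ for large $N$. The toppling is legal and $u'(w_N,j)=(k-1)\theta_j$, so
$$\sum_{z,i}u'(w_N-z,i)\,\mu_{ij}(z)>k\theta_j. \tag{5.6}$$

Put $s_z=\sigma_{j,k}+t\cdot z$. We claim that for each fixed $(z,i)$ and all large $N$,
$$u'(w_N-z,i)\le\min\{\Phi_t(s_z,i),\ e^{-\delta}E(s_z,i)\}. \tag{5.7}$$
For large $N$ we have
$$S_N(w_N-z)\le\sigma^N_{j,k}+t_N\cdot z\le s_z+\delta .$$
So the second bound in (5.7) follows from $u'\le U$ and (5.4). For the first bound write $u'(w_N-z,i)=l\theta_i$. There is nothing to prove if $l=0$.

* If $1\le l\le k_1$, the $l$-th toppling of $(w_N-z,i)$ was not premature. So $\sigma^N_{i,l}<S_N(w_N-z)\le\sigma^N_{j,k}+t_N\cdot z$. By (5.5), $s_z>\sigma_{i,l}$, which means $\Phi_t(s_z,i)\ge l\theta_i$.
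* If $l>k_1$, then (5.1), the second bound and the choice of $k_1$ give $\Phi_t(s_z,i)\ge e^\delta l\theta_i-b(i)\ge l\theta_i$.

This proves (5.7). In the ray case the same argument shows more: for each $R$ and all large $N$, (5.7) holds simultaneously for all $z$ with $t\cdot z\le R$.

**Step 4: contradiction when $t\in\mathcal B_j$.** We show that for large $N$, the inequality $u'(w_N-z,i)\le\Phi_t(s_z,i)$ holds simultaneously for all $z\in\mathcal S_j$ and all $i$. Summing against $\mu_{ij}(z)$ and using (5.2) then contradicts (5.6).

In the ray case this is the last sentence of Step 3.

In the generic case $t$ is interior to $\mathcal B_j$. So $t\pm\eta e_1,\dots,t\pm\eta e_d\in\mathcal B_j$ for some $\eta>0$. This gives $t_N\cdot z\le C-c|z|$ on $\mathcal S_j$ for large $N$. By (5.4), $U(w_N-z,i)<\theta_i$ for all $z\in\mathcal S_j$ outside a fixed finite set, and hence $u'(w_N-z,i)=0$ for those $z$. On the finite set use (5.7).

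This finishes the proof for rules of finite range.

**Step 5: contradiction when $t\notin\mathcal B_j$.** By (H1) and translation invariance, there is a path from $(w_N-z,i)$ to $(w_N,j)$ of $P$-weight at least $e^{-C(1+|z|)}$. Also $U\ge Q^nU$ for all $n$, and $U(w_N,j)\le C$ by (5.4). Therefore
$$u'(w_N-z,i)\le U(w_N-z,i)\le Ce^{C|z|}.$$
By (H2) we may apply the reverse Fatou lemma in (5.6). With (5.7) it gives
$$k\theta_j\le\sum_{z,i}\min\{\Phi_t(s_z,i),e^{-\delta}E(s_z,i)\}\,\mu_{ij}(z).$$

Since $t\notin\mathcal B_j$, there is $(z,i)$ with $\mu_{ij}(z)>0$ and $s_z$ so large that
$$e^{-\delta}E(s_z,i)<E(s_z,i)-b(i)\le\Phi_t(s_z,i).$$
So the sum above is strictly smaller than $Q_t\Phi_t(\sigma_{j,k},j)$. This contradicts (5.2), and (b) is proved. ∎

### 5.4 Continuity at generic directions

Every pair $(\omega,y)$ occurs in (1.2). Indeed, choose lattice points tending to infinity within bounded distance of $\mathbb R_+\omega$, and then choose $N$ using $L_{N+1}-L_N\to0$.

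Apply this, with part (a), to a sequence of directions tending to $\omega$, and extract a diagonal sequence. We obtain:

$(\ast)$ *If $y<\limsup_{\omega'\to\omega}\beta_{j,k}(\omega')$, there are points $x_N$ satisfying (1.2) such that $(x_N,j)$ topples at least $k$ times.*

For generic $\omega$, $(\ast)$ and part (b) give $\limsup_{\omega'\to\omega}\beta_{j,k}(\omega')\le\beta_{j,k}(\omega)$. Together with lower semicontinuity, this proves continuity at $\omega$ and completes the proof of Theorem 3. ∎

## 6. Proof of Corollary 4

Write $L=L_N$ and $\beta=\beta_{j,1}$. On $\mathbb S^{d-1}\times\mathbb R$ consider the measures
$$\mathsf n_L=L^{1-d}\sum_{x\in\mathbb Z^d\setminus\{0\}}\delta_{(\hat x,\,h(x)-L)},\qquad \mathsf n_*=h(\omega)^{-d}\,d\omega\,dy .$$

We first show that $\mathsf n_L\to\mathsf n_*$ vaguely. Comparing lattice points with unit cubes shows that the $\mathsf n_L$ are locally uniformly bounded. Let $\mathsf n$ be a subsequential limit.

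For $z\in\mathbb R^d$ let $\Theta_z(\omega,y)=(\omega,y+t(\omega)\cdot z)$. We have $h(x+z)=h(x)+t(\hat x)\cdot z+o(1)$ as $|x|\to\infty$. So for continuous $F$ of compact support, along the subsequence,
$$L^{1-d}\sum_xF\big(\widehat{x+z},\,h(x+z)-L\big)\to\int F\circ\Theta_z\,d\mathsf n .$$
Taking $z\in\mathbb Z^d$ shows that $\mathsf n$ is invariant under these $\Theta_z$. Integrating over $z\in[0,1]^d$ and using polar coordinates shows that
$$\int_{[0,1]^d}(\Theta_z)_*\mathsf n\,dz=\mathsf n_* .$$

In particular $\mathsf n$ gives no mass to non-generic directions. For generic $\omega$ the group $t(\omega)\cdot\mathbb Z^d$ is dense in $\mathbb R$. So when $\mathsf n$ is disintegrated over $\omega$, almost every fibre measure is translation invariant. Hence $\mathsf n$ is invariant under all $\Theta_z$, and $\mathsf n=\mathsf n_*$.

Now choose $R>\sup|\beta|$ so large that all $x$ with $h(x)\le L-R$ lie in $A_N^j$, and none with $h(x)\ge L+R$ does. This is possible by Theorem 1.

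By Theorem 3, each point $(\omega,y)$ with $\omega$ generic and $y<\beta(\omega)$ has a neighbourhood such that, for large $N$, every $x$ with $(\hat x,h(x)-L)$ in that neighbourhood lies in $A_N^j$. Cover compact sets by finitely many such neighbourhoods and use inner regularity. This gives
$$\liminf L^{1-d}\,\#\{x\in A_N^j:|h(x)-L|<R\}\ge\mathsf n_*\{-R<y<\beta(\omega)\}.$$
The same argument for untoppled sites in this shell gives the lower bound $\mathsf n_*\{\beta(\omega)<y<R\}$. The sum of the two normalised counts tends to $\mathsf n_*\{|y|<R\}$. So the first count converges to $\int(\beta+R)h^{-d}\,d\omega$.

Finally, Hlawka's theorem [H] states that a convex body $K$ with smooth, positively curved boundary and $0$ in its interior satisfies
$$\#(\ell K\cap\mathbb Z^d)=\operatorname{vol}(K)\,\ell^d+O(\ell^{\,d-2+2/(d+1)}).$$
The error is $o(\ell^{d-1})$. Apply this with $\ell=L-R$ and add the count in the shell. The terms involving $R$ cancel, because $d\operatorname{vol}K=\int h^{-d}\,d\omega$. ∎

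## 7. Proof of Proposition 5

Here $\rho(t)=(2\cosh t_1+2\cosh t_2)/\theta$ and $b=\theta^2/(\theta-4)$. At $t=t(e_1)=(\tau,0)$ we have $v=(\sinh\tau/\theta,0)$, and $H$ is diagonal with $H_{22}=1/\theta$. So (2.6) gives
$$a(e_1)=\theta\sqrt{\tau/(8\pi\sinh\tau)}.$$
Write $\sigma=\sigma_{1,1}$ and $B=b/(1+e^{-\tau})$. By (5.3) it suffices to prove
$$e^{\sigma(t)}=B,\qquad \limsup_{t'\to t,\ t'\in\partial\mathcal T\setminus\{t\}}e^{\sigma(t')}\le(1-1/\theta)B. \tag{7.1}$$
The last assertion of the proposition then follows from $(\ast)$.

**An explicit solution.** For sequences put $\mathcal Lg_n=g_{n+1}+g_{n-1}-(\theta-2)g_n$. This is the action of $\theta(Q_t-I)$ on a progression $s+\tau\mathbb Z$. Define $W_n=0$ for $n\le0$, and
$$W_n=b\left(\frac{\cosh((n+\frac12)\tau)}{\cosh(\tau/2)}-1\right)\qquad(n\ge-1).$$
The two definitions agree at $n=-1,0$. We have $\mathcal LW_n=\theta^2\mathbf 1\{n\ge0\}$. Since $\theta$ is an integer, this recursion shows that every $W_n$ is a multiple of $\theta$. Hence $W\ge[Q_tW]$.

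Also $W_n\ge(Be^{n\tau}-b)_+$ for all $n$. By induction along the construction of $\Phi_t$, we get $\Phi_t(\log B+n\tau)\le W_n$. Taking $n=0$ gives $e^{\sigma(t)}\ge B$.

**A comparison.** Suppose that a sequence $g$ and numbers $\alpha,s$ satisfy
$$g_n=0\ \ (n\le0),\qquad \mathcal Lg_n\le\alpha\theta^2\ \ (n\ge0),\qquad g_n\ge e^{s+n\tau}-b. \tag{7.2}$$
Then $\alpha W-g$ vanishes at $n=-1,0$, and $\mathcal L(\alpha W-g)_n\ge0$ for $n\ge0$. By induction it is nonnegative and nondecreasing. Since $W_n\sim Be^{n\tau}$, letting $n\to\infty$ gives $e^s\le\alpha B$.

For $s=\sigma(t)$, the sequence $g_n=\Phi_t(s+n\tau)$ satisfies (7.2) with $\alpha=1$. This proves the equality in (7.1).

**Tilted fronts.** Let $t'\in\partial\mathcal T\setminus\{t\}$ be close to $t$. Then $t_2'\ne0$, and by symmetry we may assume $t_2'>0$. Write $\Phi=\Phi_{t'}$.

Given $s$, let $s^*\ge s$ be the largest point with $\Phi(s^*)=\Phi(s)$; it exists by left-continuity. Then $\Phi(s^*+t_2')\ge\Phi(s)+\theta$. The inequality $Q_{t'}\Phi(s^*)\le\Phi(s^*)+\theta$ and monotonicity give, for every $s$,
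$$\Phi(s+t_1')+\Phi(s-t_1')+\Phi(s-t_2')+\Phi(s)+\theta\le\theta\Phi(s)+\theta^2. \tag{7.3}$$

Take a sequence $t'\to t$ along which $\sigma(t')$ tends to its upper limit $\sigma_*$. By Helly's selection theorem we may assume that $\Phi_{t'}$ converges pointwise to a nondecreasing function $\Phi_*$.

For all but countably many $s<\sigma_*$, every point $s+n\tau$ is a continuity point of $\Phi_*$. For such $s$ we can pass to the limit in (7.3) and (5.1). We find that $g_n=\Phi_*(s+n\tau)$ satisfies (7.2) with $\alpha=1-1/\theta$. Hence $e^s\le(1-1/\theta)B$. Letting $s\uparrow\sigma_*$ completes the proof of (7.1). ∎
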